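\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Envy-free subsidies and the distance to a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider $n$ agents sharing indivisible items, where no bundle has
positive value and each item changes the value of a bundle by at most
one. We show that envy may be eliminated with a total subsidy of at most
$(130+8\ln d)n$, where $d$ is the distance from $n$ to the largest prime
below $n$. The valuations need not be additive or monotone. The best
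earlier bound for this class was $O(n^{3/2}\sqrt{\log n})$. Our bound is
$O(n\log n)$ for all $n$, it is $O(n\log\log n)$ for a positive
proportion of all $n$, and it has the optimal linear order when $d$ is
bounded. Cram\'er's conjecture would make it $O(n\log\log n)$ for all
$n$. The same bound holds for nonnegative valuations with large shares.
\end{abstract}
\maketitle

\section*{Introduction}

Indivisible items can seldom be divided without envy, but money from an
outside source can make up the differences. Halpern and
Shah~\cite{Halpern-Shah} asked how much money is needed when no item
changes the value of a bundle by more than one dollar. For a fixed
allocation the payments must solve a system of difference constraints,
so the answer depends on the cycles and the paths of a weighted digraph.
The difficulty lies in choosing the allocation. For $n$ agents a total of
$n-1$ dollars may be necessary. This amount suffices for additive
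goods~\cite{Brustle-etc}, for additive mixtures of goods and
chores~\cite{Lu-Mackenzie-Suzuki}, and when all marginal values are $0$
or $1$~\cite{Barman-etc}. For general monotone valuations the first
bounds were quadratic in $n$~\cite{Brustle-etc,Kawase-etc}.

Subquadratic bounds were first obtained by topological methods. Dupr\'e
la Tour and Fujii~\cite{Dupre-Fujii} proved the bound
$O(n^{3/2}\sqrt{\log n})$ when $n$ is a prime power. Dupr\'e la Tour and
Suzuki~\cite{Dupre-Suzuki} obtained it for every $n$, provided that the
valuations are all nonnegative or all nonpositive, and they asked whether
a linear bound holds for monotone valuations. Both papers find a balanced
fractional division and then round it.

A second line of attack is algorithmic. Dupr\'e la Tour, Mackenzie and
Suzuki~\cite{Dupre-Mackenzie-Suzuki} recently showed that for monotone
goods $O(\log n)$ dollars per agent, hence $O(n\log n)$ dollars in total,
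are enough. They allocate all but fewer than $n$ goods with a constant
subsidy per agent, and the logarithm is a harmonic sum, paid for placing
the remaining goods. Their theorem covers neither chores nor non-monotone
valuations.

We use topology to shorten this harmonic sum. Let $p<n$ be a prime and
let $d=n-p$. We construct an envy-free allocation of all but $O(d)$ items
whose total subsidy is $O(n)$. Placing the remaining items gives our main
result, Theorem~\ref{thm:main}: a total subsidy of
$$
(130+8\ln d)\,n
$$
suffices for nonpositive valuations, in particular for monotone chores.
It also suffices for nonnegative valuations with large shares, in the
sense of Definition~\ref{def:large}. For nonpositive valuations this
improves~\cite{Dupre-Suzuki} by a factor of at least $n^{1/2-o(1)}$. For
monotone goods with large shares it improves the total subsidy
of~\cite{Dupre-Mackenzie-Suzuki} whenever $d=n^{o(1)}$. For bounded $d$
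it determines the order of the worst case in both classes. We do not
obtain a linear bound for all $n$, we do not treat goods with small
shares, and our proof gives no efficient algorithm.

Section~\ref{sec:prelim} collects the definitions and the results we
quote. In Section~\ref{sec:menus} we divide the items into $n-1$ bundles
and a reserve. The items cut by this division are not rounded: they are
offered at a price to whoever receives the bundle, and most of the
declined offers go to the reserve. We cannot predict who will want the
reserve, so we make sure that any $n-1$ agents can share the other
bundles. In Section~\ref{sec:skeleton} we show that the choice of the
omitted agent affects only $O(d)$ bundles. This allows us to fill the
reserve before choosing its owner. Section~\ref{sec:remaining} places the
remaining items, and Section~\ref{sec:main} contains the main result and
its consequences.

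\section{Preliminaries}
\label{sec:prelim}

\subsection{Envy-freeness with subsidies}

The agents are $1,2,\ldots,n$, where $n\geq 3$, and the set of items is
$M=\{1,2,\ldots,m\}$. Agent $i$ has a {\em valuation}
$v_i:2^M\rightarrow\R$. We always assume $v_i(\emptyset)=0$ and
\begin{equation}
\label{eq:marginal}
|v_i(S\cup\{g\})-v_i(S)|\leq 1\quad
\mbox{for all $S\subseteq M$ and $g\in M$.}
\end{equation}
A {\em package} is a pair $P=(S,c)$, consisting of a bundle
$S\subseteq M$ and a payment $c\geq 0$. Its value to agent $i$ is
$v_i(P)=v_i(S)+c$. An {\em outcome} gives a package $P_i$ to each agent
$i$ so that the bundles are pairwise disjoint. It is {\em complete} if
the union of the bundles is $M$, and it is {\em envy-free} if
$v_i(P_i)\geq v_i(P_j)$ for all $i$ and $j$. Its {\em total subsidy} is
the sum of the payments.

\begin{definition}
\label{def:large}
We say that nonnegative valuations have {\em large shares} if, for every
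agent $i$ and every partition of $M$ into $n$ possibly empty bundles,
some bundle $S$ of the partition satisfies $v_i(S)>3n$.
\end{definition}
For instance, nonnegative subadditive valuations satisfying $v_i(M)>3n^2$
have large shares.

\begin{example}
\label{ex:lower}
{\em Let $m=n-1$ and $v_i(S)=-|S|$ for all $i$. Some agent receives no
item, so in a complete envy-free outcome each agent is paid at least the
size of her bundle. The total subsidy is at least $n-1$. The same lower
bound holds for $v_i(S)=|S|$ and $m=3n^2+1$, when the shares are large.
Indeed, some bundle has at least $3n+1$ items, so the payments add up to
at least $n(3n+1)-m=n-1$.}
\end{example}

The next lemma is an instance of the longest path argument of Halpern and
Shah~\cite{Halpern-Shah}.

\begin{lemma}
\label{lem:repair}
Suppose that an outcome and real numbers $u_1,\ldots,u_n$ satisfy
$v_i(P_j)\leq u_i$ for all $i,j$ and $\sum_i(u_i-v_i(P_i))\leq\tau$. Then
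we may make the outcome envy-free by permuting the packages and
increasing each payment by at most $\tau$.
\end{lemma}
\begin{proof}
Permute the packages to maximize $\sum_i v_i(P_i)$; the hypotheses remain
valid. Give the edge $i\rightarrow j$ the weight $v_i(P_j)-v_i(P_i)$. By
maximality no directed cycle has positive weight. An edge leaving $i$ has
weight at most $u_i-v_i(P_i)$, hence every simple path has weight at most
$\tau$. The maximum weight $\eta_i$ of a possibly empty walk starting at
$i$ therefore belongs to $[0,\tau]$. These numbers satisfy
$\eta_i\geq v_i(P_j)-v_i(P_i)+\eta_j$, so it suffices to add $\eta_i$ to
the payment of agent $i$.
\end{proof}

\subsection{Three results from the literature}

For a prime $p$, let $X_N$ denote the join of $N+1$ copies of the
discrete set $\Z_p$. Its points are the formal convex combinations
$t_0\gamma_0\oplus\cdots\oplus t_N\gamma_N$ with $\gamma_s\in\Z_p$, and
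$\Z_p$ acts by adding the same element to each $\gamma_s$. The following
facts may be found in~\cite[Sections 4.4 and 6.2]{Matousek}.

\begin{lemma}
\label{lem:join}
The space $X_N$ is $(N-1)$-connected. If $\Z_p$ acts orthogonally on an
$N$-dimensional space $W$, and the action is free on the unit sphere
$S(W)$, then there is a continuous equivariant map $S(W)\rightarrow X_N$.
\end{lemma}

We also need the congruence for the degree of an equivariant map,
see~\cite[Chapter II]{tomDieck}.

\begin{lemma}
\label{lem:degree}
Let $p$ be a prime and let $\Z_p$ act orthogonally on a Euclidean space
$U$ with fixed subspace $U_0\neq\{0\}$. Let $K\subset U$ be an invariant
convex body having $0$ in its interior, and let $h:K\rightarrow U$ be a
continuous equivariant map having no zero on $\partial K$. Then the
Brouwer degree of $h$ is congruent modulo $p$ to the Brouwer degree of
its restriction $K\cap U_0\rightarrow U_0$.
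\end{lemma}

The third result is the Selection Lemma of Dupr\'e la Tour, Mackenzie and
Suzuki~\cite[Lemma 2]{Dupre-Mackenzie-Suzuki}, which we only need with
equal weights.

\begin{lemma}[Selection Lemma]
\label{lem:selection}
Let $R$ be a nonempty set of size at most $n$ and let $G$ be a set of
size $k\geq 1$. Suppose that a linear order $<_{x,g}$ on $R$ is given for
each $(x,g)\in R\times G$. Then, for some $b\geq 1$, there are distinct
$x_1,\ldots,x_b\in R$ and distinct $g_1,\ldots,g_b\in G$ such that, with
$x_{b+1}=x_1$, the set
$$
E=\{z\in R\::\: z<_{x_s,g_s}x_{s+1}\mbox{ for some $s$}\}
$$
contains none of $x_1,\ldots,x_b$ and satisfies $|E|\leq 4bn/k$.
\end{lemma}
The cited lemma is the case $k<|R|$. For $k\geq |R|$, as noted
in~\cite[Section 4.2]{Dupre-Mackenzie-Suzuki}, one may assign distinct
elements $g(x)$ to the elements $x\in R$, and take a cycle of the map
sending $x$ to the least element of $<_{x,g(x)}$. Then $E$ is empty.

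\section{Dividing the items into menus}
\label{sec:menus}

From now on $p<n$ is a prime and $d=n-p$. In this section and the next we
assume that one of the following holds:
\begin{itemize}
\item[(A)] all valuations are nonpositive and $v_i(M)<-3n$ for all $i$;
\item[(B)] all valuations are nonnegative and have large shares.
\end{itemize}

We distribute the items among $n-1$ {\em slots} and a {\em reserve}. Of
the slots, $p$ are {\em regular} and are labeled by the elements of
$\Z_p$, and the other $d-1$ are {\em extra}. The reserve is denoted by
$*$, and it is not considered a slot. We call the agents $1,\ldots,d$ the
{\em hubs}.

We first attach prices to the slots, in such a way that any one agent may
be left out. Envy-free divisions of a cake having this property were
found by Meunier and Su~\cite{Meunier-Su}. Let $V=(V_{ij})$ be a real
matrix whose rows are indexed by the agents and whose columns are indexed
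by the slots. Given prices $\beta_j$, we set
$u_i=\max_j(V_{ij}-\beta_j)$, and we call agent $i$ {\em tight} for slot
$j$ if $V_{ij}-\beta_j=u_i$.

\begin{definition}
A {\em tight tree} is a tree on the set of all agents whose edges are
bijectively labeled by the slots, such that both endpoints of the edge
$j$ are tight for $j$.
\end{definition}

\begin{lemma}
\label{lem:prices}
There are prices $\beta(V)$, depending continuously on $V$ and commuting
with permutations of the columns, such that $\sum_j\beta_j=0$, a tight
tree exists, and some hub is tight for some regular slot.
\end{lemma}
\begin{proof}
Maximize $\sum_{i,j}V_{ij}w_{ij}$ over all nonnegative matrices $w$
having row sums $(n-1)/n$ and column sums $1$. The dual problem is to
minimize
\begin{equation}
\label{eq:dual}
\frac{n-1}{n}\sum_i\max_j(V_{ij}-\beta_j)+\sum_j\beta_j.
\end{equation}
Adding a constant to all prices leaves \eqref{eq:dual} unchanged, so we
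may require $\sum_j\beta_j=0$. Let $w$ be an optimal vertex of the primal
polytope. By complementary slackness, $w_{ij}>0$ implies that $i$ is
tight for $j$, for every minimizer $\beta$.

The support of a vertex of a transportation polytope is a forest. Here it
has $2n-1$ vertices, hence at most $2n-2$ edges. Since the row sums are
less than $1$, each slot has at least two neighbors. Thus each slot has
exactly two neighbors and the forest is connected, which gives a tight
tree. Connectivity also determines all differences of prices, so the
minimizer $\beta(V)$ is unique, and it commutes with permutations of the
columns.

Every slot has a tight agent, hence no two prices differ by more than
$2\max|V_{ij}|$, and $\beta(V)$ is locally bounded. Since \eqref{eq:dual}
is continuous in $(V,\beta)$, a limit of minimizers is a minimizer.
Continuity now follows from uniqueness.

Finally, the rows of the hubs in $w$ have total $d(n-1)/n>d-1$, while the
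columns of the extra slots have total $d-1$. Hence $w_{ij}>0$ holds for
some hub $i$ and some regular slot $j$.
\end{proof}

We will use the symmetry of the regular slots and a fixed point argument
at the same time. The following standard combination of the two makes
this possible.

\begin{lemma}
\label{lem:BU}
Let $W$ be as in Lemma~\ref{lem:join} and let $\Delta$ be a simplex of
dimension $d$, on which $\Z_p$ acts trivially. Let
$f:X_N\times\Delta\rightarrow W$ and
$\Gamma:X_N\times\Delta\rightarrow\Delta$ be continuous equivariant maps.
Then some $(\xi,\lambda)$ satisfies $f(\xi,\lambda)=0$ and
$\Gamma(\xi,\lambda)=\lambda$.
\end{lemma}
\begin{proof}
Place $\Delta$ in $\R^d$ with $0$ in its interior. By compactness it
suffices to treat $(1-\varepsilon)\Gamma$ for each small $\varepsilon>0$,
so we may assume that $\Gamma$ maps into the interior of $\Delta$. By
Lemma~\ref{lem:join} there is a continuous map $\psi$ from the unit ball
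$B$ of $W$ to $X_N$ whose restriction to $S(W)$ is equivariant. Define
two maps from $K=B\times\Delta$ to $W\oplus\R^d$ by
\begin{align*}
h(z,\lambda)&=\bigl(f(\psi(z),\lambda),\;
\lambda-\Gamma(\psi(z),\lambda)\bigr),\\
h'(z,\lambda)&=\bigl(|z|f(\psi(z/|z|),\lambda),\;
\lambda-|z|\Gamma(\psi(z/|z|),\lambda)\bigr),
\end{align*}
where $h'(0,\lambda)=(0,\lambda)$. Suppose that $h$ has no zero, so that
its degree is $0$. The two maps agree on $S(W)\times\Delta$. On
$B\times\partial\Delta$, the second coordinate of any convex combination
of them is a boundary point of $\Delta$ minus an interior point, hence it
is not zero. Thus $h'$ also has degree $0$. But $h'$ is equivariant and
it is the identity on the fixed points, contradicting
Lemma~\ref{lem:degree}.
\end{proof}

Set $N=3(p-1)$, and let $\Delta$ be the set of nonnegative vectors
$(\lambda_0,\ldots,\lambda_d)$ whose coordinates add up to $1$. A point
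$(\xi,\lambda)\in X_N\times\Delta$, where
$\xi=t_0\gamma_0\oplus\cdots\oplus t_N\gamma_N$, encodes a {\em division}
as follows. Represent item $g$ by the interval $[g-1,g]$, and cut $[0,m]$
into consecutive parts of lengths $m\lambda_0,\ldots,m\lambda_d$. The
first part goes to the reserve and the next $d-1$ parts go to the extra
slots. The last part is cut into pieces proportional to $t_0,\ldots,t_N$,
and piece $s$ goes to the regular slot $\gamma_s$. On the last part this
is the encoding used for splitting necklaces~\cite{Alon,Matousek}.

For a slot $j$, and for $j=*$, let $x_{jg}$ be the length of the portion
of item $g$ given to $j$. We call $g$ {\em split} if no $x_{jg}$ equals
$1$. There are $d+N\leq 3n-5$ cuts, hence at most $3n-5$ split items. Put
$$
y_{jg}=\max(0,2x_{jg}-1)\quad\mbox{and}\quad
\phi_j=\sum_{g\in M}\min(y_{jg},1-y_{jg}).
$$
Note that for each item $g$ at most one $y_{jg}$ is positive. The {\em
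menu} of $j$ offers each bundle $S\subseteq M$ together with the amount
$$
c_j(S)=2\kappa\phi_j-2\sum_{g\in S}(1-y_{jg})-2\sum_{g\not\in S}y_{jg},
$$
where $\kappa=0$ in case (A) and $\kappa=1$ in case (B). We define
\begin{equation}
\label{eq:V}
V_{ij}=\max_{S\subseteq M}\bigl(v_i(S)+c_j(S)\bigr),
\end{equation}
and we let $S_{ij}$ be a bundle attaining the maximum. The numbers
$\phi_j$ and $V_{ij}$ are continuous functions of the division. We call
$g$ {\em optional} for $j$ if $1/4\leq y_{jg}\leq 3/4$.

\begin{lemma}
\label{lem:menu}
Let $j$ be a slot or the reserve.
\begin{enumerate}
\item The bundle $S_{ij}$ contains every $g$ satisfying $y_{jg}>3/4$, and
it contains no $g$ satisfying $y_{jg}<1/4$. In particular $S_{ij}$ and
$S_{i'j'}$ are disjoint for $j\neq j'$.
\item At most $4\phi_j$ items are optional for $j$, and
$-6\phi_j\leq c_j(S_{ij})\leq 0$.
\item We have $V_{ij}\leq 0$ in case {\rm (A)} and $V_{ij}\geq 0$ in case
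{\rm (B)}. If $j$ is empty, that is, if all $x_{jg}$ vanish, then
$V_{ij}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Adding $g$ to $S$ changes $c_j(S)$ by $4y_{jg}-2$, and it changes
$v_i(S)$ by at most $1$. This proves (1). Each optional item contributes
at least $1/4$ to $\phi_j$. By (1), the term of any item $g$ in the two
sums defining $c_j(S_{ij})$ lies between $\min(y_{jg},1-y_{jg})$ and
three times this number. This proves (2).

The first inequality in (3) follows from (2). In case (B) the bundle
$R_j=\{g\::\: y_{jg}>1/2\}$ satisfies $c_j(R_j)=0$, hence
\begin{equation}
\label{eq:rounded}
V_{ij}\geq v_i(R_j)\geq 0.
\end{equation}
If $j$ is empty then $\phi_j=0$, and $S_{ij}=\emptyset$ by (1).
\end{proof}

The next result provides the division we will use. Its proof treats empty
slots in the same way as~\cite{Dupre-Suzuki}. The idea of imposing
further conditions on a necklace splitting by equalizing further
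functions may be found in~\cite{Jojic-etc,Dupre-Fujii}.

\begin{proposition}
\label{prop:division}
There is a division for which the matrix~\eqref{eq:V}, restricted to the
slots, has prices $\beta(V)=0$, and the following hold:
\begin{enumerate}
\item $\phi_j<3/2$ for every slot $j$, and $\phi_*\leq 1/2$;
\item every regular slot has a tight hub;
\item $\max_i(V_{i*}-u_i)=-3n$.
\end{enumerate}
\end{proposition}
\begin{proof}
For each division let $\beta=\beta(V)$, and for each regular slot $j$ set
$$
F_j=\max_{1\leq i\leq d}(V_{ij}-\beta_j-u_i).
$$
Let $W$ be the direct sum of three copies of the space of vectors in
$\R^{\Z_p}$ with coordinate sum zero. It has dimension $N$ and, as $p$ is
a prime, $\Z_p$ acts freely on its unit sphere. Let $f(\xi,\lambda)\in W$
be obtained from the vectors $(\beta_j)$, $(\phi_j)$ and $(F_j)$, indexed
by the regular slots, by subtracting from each the mean of its
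coordinates.

Next define $\ell=(\ell_0,\ldots,\ell_d)$. We set
$\ell_0=3n+\max_i(V_{i*}-u_i)$, we let $\ell_1,\ldots,\ell_{d-1}$ be the
prices of the extra slots, and we let $\ell_d$ be the mean price of the
regular slots. Put $\sigma=1$ in case (A) and $\sigma=-1$ in case (B).
Let $\Gamma(\xi,\lambda)$ be the point of $\Delta$ nearest to
$\lambda+\sigma\ell$.

The action of $\Z_p$ only permutes the regular slots, so
Lemma~\ref{lem:prices} shows that $f$ and $\Gamma$ satisfy the hypotheses
of Lemma~\ref{lem:BU}. We obtain a division at which each of $\beta_j$,
$\phi_j$ and $F_j$ is the same for all regular slots. Moreover,
$\Gamma(\xi,\lambda)=\lambda$ means that
\begin{equation}
\label{eq:fixed}
\lambda_a>0\quad\mbox{implies}\quad
\sigma\ell_a=\max_{0\leq b\leq d}\sigma\ell_b.
\end{equation}

At most $N+2<3p$ split items meet the regular slots in positive length,
and each contributes at most $1/2$ to the sum of their $\phi_j$. Hence
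$\phi_j<3/2$ for all regular slots. An extra slot meets at most two split
items, and the reserve meets at most one. This proves (1). By
Lemma~\ref{lem:prices} some $F_j$ is zero, hence all of them are zero.
This proves (2).

We claim that an empty slot $j$ satisfies
\begin{equation}
\label{eq:empty}
\sigma\beta_j\geq\sigma\beta_{j'}\quad\mbox{for every slot $j'$.}
\end{equation}
In case (A), an agent $i$ who is tight for $j'$ gives
$-\beta_{j'}\geq V_{ij'}-\beta_{j'}\geq-\beta_j$. In case (B), an agent
$i$ who is tight for $j$ gives
$-\beta_j\geq V_{ij'}-\beta_{j'}\geq-\beta_{j'}$.

If $\lambda_0=1$, then all slots are empty, all $\beta_j$ and $u_i$ are
zero, and $V_{i*}=v_i(M)$. Then \eqref{eq:fixed} gives
$\sigma(3n+\max_i v_i(M))\geq 0$, which is false in both cases. Hence
$\lambda_a>0$ holds for some $a\geq 1$. Now \eqref{eq:fixed} and
\eqref{eq:empty} show that $\sigma\ell_1,\ldots,\sigma\ell_d$ all attain
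the maximum in \eqref{eq:fixed}. Thus all prices are equal, and so they
are zero. Furthermore $\sigma\ell_0\leq 0$, with equality if
$\lambda_0>0$.

To prove (3) it remains to exclude $\lambda_0=0$. In that case
$\ell_0=3n-\min_i u_i$. In case (A) all $u_i$ are nonpositive, so
$\ell_0>0$, a contradiction. In case (B) we get $u_i\leq 3n$ for some
agent $i$. By \eqref{eq:rounded} she values each of the $n-1$ disjoint
bundles $R_j$ at no more than $3n$. The items outside these bundles are
all split, so together they are also worth at most $3n$ to her. This
contradicts Definition~\ref{def:large}.
\end{proof}

\section{Tight trees with a small skeleton}
\label{sec:skeleton}

Fix a division given by Proposition~\ref{prop:division}. Rooting a tight
tree at an agent, and giving each other agent the edge to her parent,
distributes the slots without envy. When the root moves, the slots along
a path change hands, and their new owners may choose different optional
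items. We now use the hubs to confine these changes to few slots.

Fix a tight tree $T_0$, and let $Z$ consist of the hubs and the endpoints
of the extra slots in $T_0$. Then $|Z|\leq 3d-2$. The {\em skeleton} of a
tight tree is its smallest subtree containing $Z$.

\begin{lemma}
\label{lem:skeleton}
There is a tight tree whose skeleton contains all extra slots and has at
most $12(d-1)$ edges.
\end{lemma}
\begin{proof}
For $d=1$ the skeleton is a single vertex, so assume $d\geq 2$. Among the
tight trees in which the extra slots have the same endpoints as in $T_0$,
choose a tree $T$ whose skeleton has the fewest edges. Call a vertex of
the skeleton {\em principal} if it belongs to $Z$ or its degree in the
skeleton is at least three. All leaves of the skeleton belong to $Z$, so
there are at most $2|Z|-2$ principal vertices. They divide the skeleton
into at most $2|Z|-3\leq 6(d-1)$ paths. It suffices to show that each of
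these paths has at most two edges.

Otherwise the skeleton has an edge $j$ neither of whose endpoints is
principal. The endpoints of extra slots belong to $Z$, so $j$ is regular,
and some hub $z$ is tight for $j$. Let $a$ be the endpoint of $j$ lying
in the same component of $T-j$ as $z$. Replace the endpoint $a$ of $j$ by
$z$. The result is again a tight tree, and the edges of the old skeleton
still form a subtree containing $Z$. In this subtree $a$ is a leaf which
does not belong to $Z$. Hence the new skeleton has fewer edges, contrary
to the choice of $T$.
\end{proof}

\begin{theorem}
\label{thm:partial}
In cases {\rm (A)} and {\rm (B)} there is an envy-free outcome having
total subsidy at most $25n$ and leaving at most $60(d-1)$ items
unallocated.
\end{theorem}
\begin{proof}
Let $T$ be given by Lemma~\ref{lem:skeleton}. By Lemma~\ref{lem:menu} and
Proposition~\ref{prop:division}, each slot $j$ has at most five optional
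items, and $-9\leq c_j(S_{ij})\leq 0$. Hence
$$
P_{ij}=(S_{ij},\,9+c_j(S_{ij}))
$$
is a package whose payment is at most $9$. By \eqref{eq:V} we have
\begin{equation}
\label{eq:unenvied}
v_a(P_{ij})\leq V_{aj}+9\leq u_a+9\quad\mbox{for all agents $a$ and $i$,}
\end{equation}
with equality throughout if $a=i$ and $i$ is tight for $j$.

We first fix the final contents $D$ of the reserve. For a slot $j$
outside the skeleton, let $o(j)$ be its endpoint farther from the
skeleton, and set $C_j=S_{o(j),j}$. For a slot $j$ in the skeleton, set
$C_j=\{g\::\: y_{jg}\geq 1/4\}$. Let $D=M\setminus\bigcup_j C_j$.

An item which is not split belongs to $D$ exactly when it lies in the
reserve, and the same is true for $S_{i*}$ in place of $D$. Thus these
two bundles differ in at most $3n-5$ items. Since
$|c_*(S_{i*})|\leq 3$, we obtain $|v_i(D)-V_{i*}|\leq 3n$ for all $i$.
Let $k$ be an agent maximizing $v_k(D)-u_k$. By
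Proposition~\ref{prop:division}(3) this maximum belongs to $[-6n,0]$.
Therefore
$$
P_*=(D,\,9+u_k-v_k(D))
$$
is a package whose payment is at most $6n+9$. It satisfies
$v_a(P_*)\leq u_a+9$ for all $a$, with equality for $a=k$.

If $k$ is a vertex of the skeleton, set $z=k$. Otherwise $k=o(j_0)$ for a
slot $j_0$ outside the skeleton. This slot is regular, and we let $z$ be
a hub who is tight for it. In either case $z$ is a vertex of the
skeleton. Root $T$ at $z$, and give each agent $i\neq z$ the package
$P_{ij}$, where $j$ is the edge from $i$ to her parent. Each slot $j$
outside the skeleton goes to $o(j)$. Thus the bundle taken from any slot
$j$ is contained in $C_j$, and these bundles are disjoint from each other
and from $D$. Finally give $P_*$ to $k$ and, if $z\neq k$, transfer
$P_{kj_0}$ from $k$ to $z$.

The only unallocated items are optional items of slots in the skeleton,
and there are at most $60(d-1)$ of these. The total subsidy is at most
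$15n$. Each agent $a$ values her package at $u_a+9$, with the possible
exception of $z$ when $z\neq k$. In that case $S=S_{kj_0}$ and
$S'=S_{zj_0}$ differ in at most five items. Since $S$ is optimal for $k$,
we have $c_{j_0}(S)\geq c_{j_0}(S')-5$, and so
$$
v_z(S)+c_{j_0}(S)\geq v_z(S')+c_{j_0}(S')-10=u_z-10.
$$
By \eqref{eq:unenvied} we may apply Lemma~\ref{lem:repair} with the
numbers $u_a+9$ and $\tau=10$. This adds at most $10n$ to the total
subsidy.
\end{proof}

\section{Placing the remaining items}
\label{sec:remaining}

The argument in this section is the exchange procedure
of~\cite[Section 4]{Dupre-Mackenzie-Suzuki}. We include the details
because our valuations need not be monotone, and because we need a bound
on the total subsidy in terms of the number of unallocated items. Only
\eqref{eq:marginal} is assumed here. We write $H_r=1+1/2+\cdots+1/r$ and
$H_0=0$.

\begin{proposition}
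\label{prop:complete}
If there is an envy-free outcome with total subsidy $C$ which leaves $r$
items unallocated, then there is a complete envy-free outcome with total
subsidy at most $C+3n+8nH_r+r$.
\end{proposition}
\begin{proof}
For an outcome with payments $c_1,\ldots,c_n$ set
$\Phi=\sum_i\max(c_i,3)$. Initially $\Phi\leq C+3n$. Suppose that
$k\geq 1$ items are unallocated. We show how to allocate $b$ of them, for
some $b\geq 1$, so that the outcome remains envy-free and $\Phi$ grows by
at most $8nb/k+b$. Since $b/k\leq H_k-H_{k-b}$, repeating this step
proves the statement.

If all payments are less than $1$, increase each by $1$; this does not
change $\Phi$. Let $R$ be the nonempty set of agents whose payment is at
least $1$. For each $x\in R$, holding $P_x=(S_x,c_x)$, and each
unallocated item $g$, introduce the {\em offer}
$Q_{xg}=(S_x\cup\{g\},c_x-1)$. By \eqref{eq:marginal}, every agent $i$
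satisfies
$$
v_i(P_x)-2\leq v_i(Q_{xg})\leq v_i(P_x).
$$
Form a digraph with a vertex for each $P_i$ and each $Q_{xg}$, and with
an edge from $P_i$ to each other vertex $Q$, of length
$v_i(P_i)-v_i(Q)\geq 0$. Let $\rho(i,Q)$ be the distance from $P_i$ to
$Q$. Note that $\rho(x,Q_{xg})\leq 2$.

Let $<_{x,g}$ order the agents $z\in R$ by increasing $\rho(z,Q_{xg})$,
breaking ties in favor of the smaller $z$. Apply
Lemma~\ref{lem:selection}, and set $Q_s=Q_{x_sg_s}$ and
$Y=R\setminus E$. Then $Y$ contains $x_1,\ldots,x_b$, and its least
element under $<_{x_s,g_s}$ is $x_{s+1}$. Increase the payment of each
vertex $Q$ by
$$
\delta(Q)=\min\Bigl(2,\,\min_{z\in Y}\rho(z,Q)\Bigr).
$$
Along any edge $\delta$ grows by at most the length of the edge. Hence,
after the increase, each agent still likes her package at least as much
as any package or offer.

For each $s$ choose a simple shortest path from $P_{x_{s+1}}$ to $Q_s$.
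Its length is at most $\rho(x_s,Q_s)\leq 2$, and so it equals
$\delta(Q_s)-\delta(P_{x_{s+1}})$. Thus, after the increase, the owner of
each package on the path is indifferent between it and the next vertex.
These $b$ paths are pairwise disjoint. Indeed, suppose that the paths
starting at $P_z$ and at $P_{z'}$ share a vertex $Q$, where
$(\rho(z,Q),z)$ is lexicographically less than $(\rho(z',Q),z')$. Then
$z$ precedes $z'$ in the order associated to the endpoint of the second
path, although $z'$ is the least element of $Y$ in that order.

Let the owner of each package on these paths take the next vertex. This
replaces $P_{x_1},\ldots,P_{x_b}$ by $Q_1,\ldots,Q_b$, so we obtain an
envy-free outcome in which $g_1,\ldots,g_b$ are also allocated.

It remains to compare the payments, package by package. The new payment
of $Q_s$ is at most $c_{x_s}+1$. The payment of a remaining package $P_i$
is unchanged for $i\in Y$, it grows by at most $2$ for $i\in E$, and it
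stays below $3$ for $i\not\in R$. Therefore $\Phi$ grows by at most
$2|E|+b\leq 8nb/k+b$.
\end{proof}

\section{The bound on the total subsidy}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $n\geq 3$, let $p<n$ be a prime and let $d=n-p$. Suppose that the
valuations satisfy \eqref{eq:marginal}, and that either all of them are
nonpositive, or all of them are nonnegative and have large shares. Then
there is a complete envy-free outcome whose total subsidy is at most
$$
(130+8\ln d)\,n.
$$
\end{theorem}
\begin{proof}
Suppose first that the valuations are nonpositive and that an agent $k$
maximizing $v_k(M)$ satisfies $v_k(M)\geq-3n$. Give her the package
$(M,-v_k(M))$, and give $(\emptyset,0)$ to everyone else. This outcome is
envy-free and its total subsidy is at most $3n$.

Otherwise (A) or (B) holds. Theorem~\ref{thm:partial} and
Proposition~\ref{prop:complete} give a complete envy-free outcome with
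total subsidy at most $28n+8nH_r+r$, where $r\leq 60(d-1)$. The statement
follows from $r<60n$ and $H_r\leq 1+\ln(60d)<5.1+\ln d$.
\end{proof}

Let $s(n)$ denote the least amount that suffices as a total subsidy for
all instances with $n$ agents covered by Theorem~\ref{thm:main}. Let
$d(n)$ be the distance from $n$ to the largest prime below $n$.

\begin{corollary}
\label{cor:primes}
We have $s(n)=O(n\log n)$ for all $n$. Furthermore:
\begin{enumerate}
\item $s(n)=\Theta(n)$ on every set of integers on which $d(n)$ is
bounded.
\item $s(n)=O(n\log\log n)$ on a set of integers of positive lower
density.
\item The Riemann hypothesis implies $s(n)=O(n\log\log n)$ on a set of
density one.
\item Cram\'er's conjecture $d(n)=O(\log^2 n)$ implies
$s(n)=O(n\log\log n)$ for all $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
The first assertion and (4) are immediate from Theorem~\ref{thm:main},
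and (1) follows from it together with Example~\ref{ex:lower}.
Selberg~\cite{Selberg} showed that, under the Riemann hypothesis, the
interval $[x,x+\ln^3x]$ contains a prime for almost all $x$. This gives
(3).

To prove (2), let $x$ be large, let $h=\lfloor\ln x\rfloor$, and let
$\nu(n)$ be the number of primes in $[n-h,n-1]$. By the prime number
theorem $\sum_{x/2<n\leq x}\nu(n)=\Omega(x)$. The number of primes
$q\leq x$ for which $q+t$ is also a prime is
$O\bigl((t/\varphi(t))\,x/\ln^2x\bigr)$, uniformly in $t\geq 1$, where
$\varphi$ is Euler's function~\cite[Chapter 3]{Montgomery-Vaughan}. Since
$\sum_{t\leq h}t/\varphi(t)=O(h)$, we obtain
$\sum_{n\leq x}\nu(n)^2=O(x)$. By the Cauchy-Schwarz inequality
$\Omega(x)$ integers $n\in(x/2,x]$ satisfy $\nu(n)>0$, and for these
$d(n)\leq\ln(2n)$.
\end{proof}

\begin{remark}
{\em Theorem~\ref{thm:main} bounds the sum of the payments only, and the
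owner of the reserve may receive an amount of order $n$. The reserve is
also the reason for requiring large shares in the nonnegative case. It
may have to take a linear number of declined offers without becoming
envied. For nonpositive valuations we prepare for this by making the
reserve sufficiently burdensome. For nonnegative valuations we can do no
more than leave it empty.}
\end{remark}

\begin{remark}
{\em Primality is used only to equalize three functions over the regular
slots. It remains open whether $s(n)=O(n)$ holds for all $n$, and whether
the assumption of large shares may be dropped.}
\end{remark}

\end{document}
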